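\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textsc{Proof}}{\hfill\ensuremath{\blacksquare}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{The Cohomology of the $p$-Modular Descent Algebras\\ of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extension groups between simple modules for the descent algebras of the
symmetric groups are shown to be universal. The homology of every finite
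simplicial complex occurs among them in characteristic zero and, in any
prescribed range of degrees, in each characteristic $p\geq5$. It is deduced that
the modular and ordinary descent algebras of $\Sn$ have different cohomology
for every prime up to $\exp(cn^{1/10})$, and that no counting rule for these
groups exists unless $\mathrm{NP}=\mathrm{coNP}$.
\end{abstract}

\section{Introduction}\label{intro}

The descent algebra of the symmetric group $\Sn$ is a basic algebra whose
best known invariants obey short combinatorial rules. Its simple modules are
indexed by partitions, its Cartan invariants count multisets of Lyndon words,
and the arrows of its quiver record the splitting of a part into two unequal
parts. None of this changes on passing from characteristic zero to a
characteristic $p>n$. This paper shows that both patterns break down completely
for the higher extension groups. Given any finite simplicial complex, we
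construct two simple modules whose extension groups are the homology groups of
that complex. As a result, the cohomology of the algebra is sensitive to primes
far larger than $n$, and the rules just mentioned cannot be continued to all
degrees unless $\mathrm{NP}=\mathrm{coNP}$.

For a set $J$ of adjacent transpositions let $W_J$ be the subgroup of $\Sn$
that it generates, let $x_J$ be the sum of the shortest representatives of the
left cosets of $W_J$, and let $\chi_J$ be the permutation character on these
cosets. Solomon \cite{Sol} proved that the $x_J$ are a $\Z$-basis of a subring
of $\Z\Sn$ on which $x_J\mapsto\chi_J$ is a ring homomorphism. Let
$\Sigma(n,k)$ be the tensor product of this subring with a field $k$ of
characteristic $p\geq0$. For a partition $\lambda$ of $n$ let $k_\lambda$ be the
one-dimensional right module on which $x_J$ acts by the value of $\chi_J$ at a
permutation of cycle type $\lambda$. When $p=0$ these are the distinct simple
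modules.

Write $\nu\leq\rho$ if the partition $\nu$ refines $\rho$. Let $\nu^\circ$ be
the cycle type of the $p$-regular part of a permutation of type $\nu$. Thus a
part $p^am$ of $\nu$, with $p\nmid m$, is replaced by $p^a$ parts $m$, and we
put $\nu^\circ=\nu$ if $p=0$. Our starting point is the following result of
Atkinson, Pfeiffer and van Willigenburg.

\begin{theorem}\cite{APW}\label{apw}
Let $p>0$.
\begin{enumerate}
\item Every simple $\Sigma(n,k)$-module is isomorphic to some $k_\lambda$, and
$k_\lambda\cong k_\mu$ if and only if $\lambda^\circ=\mu^\circ$.
\item The Cartan matrix of $\Sigma(n,k)$ is $D^TCD$, where $C$ is the Cartan
matrix of $\Sigma(n,\Q)$ and $D$ is the $(0,1)$-matrix of the reduction
$\Q_\lambda\mapsto k_\lambda$.
\end{enumerate}
\end{theorem}

The matrix $C$ is due to Garsia and Reutenauer \cite{GR}. The quiver was
determined in \cite{Sch} for $p=0$ and in \cite{Sal} for $p\nmid n!$, and the
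relations were studied in \cite{BP}. Erdmann and Lim \cite{EL1,EL2} have used
modular quivers to find the representation type of descent algebras. The
closest earlier work on higher degrees is that of Benson and Lim \cite{BL}, who
compare the cohomology of integral basic algebras in characteristics $0$ and
$p$ and apply this to descent algebras at large enough primes. Our results show
how large such primes must be. Arbitrary homology is known to occur over
incidence algebras and algebras of left regular bands \cite{Cib,MSS}, but there
the complex is built into the algebra. Here there is a single algebra for each
$n$, and the complex has to be encoded in two partitions. In this respect our
theorem resembles those of Polo \cite{Pol} and Williamson \cite{Wil} on Schubert
varieties.

Section \ref{splittings} sets up our tool, a finite complex which computes the
extension groups. In section \ref{universality} we state and prove the main
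theorem. In section \ref{consequences} we apply it to large primes and to
counting rules, and record the cases that remain open.

\section{The complex of splittings}\label{splittings}

We need the action of the descent algebra on Hopf algebras, for which we refer
to \cite{GKL,Pat}. Let $N$ be the free associative $k$-algebra on
$S_1,S_2,\ldots$, with $\deg S_m=m$ and $\Delta S_m=\sum_iS_i\otimes S_{m-i}$,
where $S_0=1$. Let $A$ be the opposite algebra of $\Sigma(n,k)$. We identify $A$
with the component $N_n$ by matching $x_J$ with
$S^\alpha=S_{\alpha_1}\cdots S_{\alpha_r}$, where $\alpha$ lists the orbit sizes
of $W_J$ in order. If $\mathcal H$ is a graded connected cocommutative Hopf
algebra, let $S_m$ act as the projection onto $\mathcal H_m$ and let products in
$N$ act by convolution. Then $\mathcal H_n$ is a left $A$-module, and for
$\mathcal H=N$ it is the regular module.

Define $\Psi_m\in N$ by $mS_m=\sum_{i=1}^mS_{m-i}\Psi_i$, and put
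$\Psi^\alpha=\Psi_{\alpha_1}\cdots\Psi_{\alpha_r}$. The element $\Psi_m$ is
primitive, equals $mS_m$ plus longer words, and multiplies the primitive
elements of $\mathcal H_m$ by $m$. If $\kappa$ is a partition with $a_m$ parts
equal to $m$, let $z_\kappa=\prod m^{a_m}a_m!$. The commutative image of
$\Psi^\kappa$ is a product of power sums, so $\Psi^\kappa$ acts as $z_\kappa$ on
$k_\kappa$ and as $0$ on $k_\nu$ for $\nu\neq\kappa$. We call $\kappa$
\emph{isolated} if $z_\kappa\neq0$ in $k$. In that case
$k_\kappa\not\cong k_\nu$ for all $\nu\neq\kappa$.

Now let $T$ be the free associative algebra on primitive letters
$y_1,y_2,\ldots$ with $\deg y_m=m$, and let $L\subset T$ be the free Lie algebra
on these letters. We have $L_m=ky_m\oplus R_m$, where $R_m$ is spanned by the
Lie monomials with at least two letters. The operator $\Psi=\sum\Psi_m$ is the
Dynkin operator: $\Psi(uy_m)=[\Psi(u),y_m]$ for every non-empty word $u$. Hence
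$\Psi_m$ maps $T$ into $L_m$.

We regard partitions as elements of the free abelian group on
$\varepsilon_1,\varepsilon_2,\ldots$, and give $y_m$ the \emph{content}
$\varepsilon_m$. The span $T_\nu$ of the words of content $\nu$ is an
$A$-submodule of $T_n$ for every partition $\nu$ of $n$.

Let $\g_m$ be the space of derivations of $T$ that send $y_m$ into $R_m$ and
kill the other letters. Then $[\g_m,\g_m]=0$ and $[\g_m,\g_l]\subseteq\g_m$ for
$l<m$. So $\g=\bigoplus_m\g_m$ is a Lie algebra, with subalgebras
$\h_m=\g_1\oplus\cdots\oplus\g_m$. Its elements are also coderivations and
preserve degree, so they commute with the action of $A$. Choose a basis of each
$R_m$ consisting of Lie monomials $u$. The derivations $y_m\mapsto u$ form a
basis of $\g$. We call them \emph{splittings}, with \emph{source} $m$. The
content of $y_m\mapsto u$ is the content of $u$ minus $\varepsilon_m$.

The first lemma is a form of the description of the projective modules in
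\cite{GR}. We prove it because we need it when $p\leq n$. For a partition
$\kappa$ with $a_m$ parts equal to $m$, put
\[
 P_\kappa=\bigotimes_m\Sym^{a_m}(L_m).
\]
Every content that occurs in $P_\kappa$ refines $\kappa$.

\begin{lemma}\label{projectives}
Let $\kappa$ be an isolated partition of $n$ and let
$e_\kappa=\Psi^\kappa/z_\kappa$.
\begin{enumerate}
\item $e_\kappa$ is an idempotent, and $T_\kappa\cong Ae_\kappa$ is the
projective cover of $k_\kappa$.
\item $e_\kappa T_n\cong P_\kappa$ as $\g$-modules, by an isomorphism that
preserves content.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ have $r$ parts and let $\alpha$ be a rearrangement of $\kappa$. On
any $\mathcal H$, the element $\Psi^\alpha$ acts by the map
$\varphi_\alpha=(\Psi_{\alpha_1}\otimes\cdots\otimes\Psi_{\alpha_r})\Delta^{(r)}$
followed by multiplication. If $u_i$ is primitive of degree $\kappa_i$ then,
since every tensor factor must receive at least one $u_i$,
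\begin{equation}\label{phi}
 \varphi_\alpha(u_1\cdots u_r)=\kappa_1\cdots\kappa_r
 \sum u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(r)},
\end{equation}
summed over the permutations $\sigma$ with $\kappa_{\sigma(i)}=\alpha_i$ for
all $i$.

Taking $\mathcal H=N$ we find that $\Psi^\alpha e_\kappa=\Psi^\alpha$ in $A$. So
$e_\kappa$ is an idempotent. It acts non-trivially on just one simple module,
namely $k_\kappa$, so $Ae_\kappa$ is the projective cover of $k_\kappa$. The Hopf
map $y_m\mapsto\Psi_m$ gives an $A$-homomorphism $T_\kappa\to A$ whose image is
spanned by the $\Psi^\alpha$. This image contains $e_\kappa$ and lies in
$Ae_\kappa$, so equals $Ae_\kappa$. The map is injective because $\Psi^\alpha$
is a non-zero multiple of $S^\alpha$ plus longer words.

Now take $\mathcal H=T$. By cocommutativity $\varphi_\kappa$ maps $T_n$ into the
space $P$ of tensors in $L_{\kappa_1}\otimes\cdots\otimes L_{\kappa_r}$ that are
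invariant under permutations of factors of equal degree. By (\ref{phi}),
multiplication $P\to T_n$ followed by $\varphi_\kappa$ is the scalar
$z_\kappa$, while the composite in the other order is $\Psi^\kappa$. Both maps
commute with $\g$ and preserve content. Hence $e_\kappa T_n\cong P$, and
$P\cong P_\kappa$ because every $a_m!$ is invertible.
\end{proof}

\begin{lemma}\label{forest}
Suppose that a set of splittings has total content $\mu-\nu$, where $\mu$ and
$\nu$ are partitions. Then they can be arranged as the internal vertices of a
forest whose roots are labelled by the parts of $\nu$ and whose leaves are
labelled by the parts of $\mu$, so that the vertex $y_m\mapsto u$ has label $m$
and its children are labelled by the indices of the letters of $u$. In
particular $\mu\leq\nu$.
\end{lemma}
\begin{proof}
For each $m$, the number of occurrences of $m$ as a part of $\nu$ or as the
index of a letter of some $u$ equals the number of its occurrences as a part of
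$\mu$ or as a source. Match the former with the latter. Labels decrease strictly
from parent to child, so no cycles arise.
\end{proof}

For a $\g$-module $V$ graded by content, $(\Lambda\g\otimes V)_\mu$ denotes the
part of content $\mu$ of the Chevalley--Eilenberg chain complex. We write
$K(\lambda,\mu)$ for the cochain complex dual to $(\Lambda\g)_{\mu-\lambda}$. By
Lemma \ref{forest} it is finite-dimensional, and it depends only on
$\mu-\lambda$. These complexes are the homogeneous parts of the differential
graded algebra $\Lambda\g^*$. They have bases of \emph{monomials}, that is,
products of the duals of distinct splittings.

The next lemma is modelled on the comparison of Borel--Schur algebras with Borel
subgroups \cite{Woo}.

\begin{lemma}\label{acyclic}
Let $\kappa$ be isolated and let $\mu$ be a partition. The homology of
$(\Lambda\g\otimes P_\kappa)_\mu$ is zero if $\mu\neq\kappa$, and is $k$ in
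degree $0$ if $\mu=\kappa$.
\end{lemma}
\begin{proof}
By Lemma \ref{forest} we may replace $\g$ by $\h_m$, where $m$ bounds the parts
of $\kappa$ and $\mu$. We use induction on $m$, the case $m=0$ being trivial.
Let $a$ and $b$ be the multiplicities of $m$ in $\kappa$ and $\mu$, and write
$P_\kappa=\Sym^a(L_m)\otimes P'$. The abelian ideal $\g_m\cong R_m$ of $\h_m$
acts trivially on $P'$, and the contents of $\h_{m-1}$ do not involve
$\varepsilon_m$. So, in the Hochschild--Serre spectral sequence
$H_i(\h_{m-1},H_j(\g_m,P_\kappa))$, only the part of $H_j(\g_m,P_\kappa)$ in
which $\varepsilon_m$ has coefficient $b$ can contribute. This part is the
homology of a complex with terms
\[
 \Lambda^jR_m\otimes y_m^{\,b+j}\,\Sym^{a-b-j}(R_m)\otimes P'
 \qquad(0\leq j\leq a-b).
\]
The differential leaving the $j$th term is $b+j$ times the Koszul differential,
and $b+j$ is invertible because $1\leq b+j\leq a$. The complex is therefore
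exact unless $a=b$, when it is $P'$ in degree $0$. The inductive hypothesis
completes the proof.
\end{proof}

Let $[\mu,\lambda]$ be the set of partitions $\nu$ with
$\mu\leq\nu\leq\lambda$. A \emph{chain} of length $r$ from $\mu$ to $\lambda$ is
a sequence $\mu=\nu_0,\nu_1,\ldots,\nu_r=\lambda$ of partitions of $n$ such that
$\nu_j^\circ\leq\nu_{j+1}$ for $0\leq j<r$.

\begin{proposition}\label{ext}
Let $\mu\leq\lambda$ be partitions of $n$. Suppose that every member of
$[\mu,\lambda]$ is isolated, and that every chain of length at most $d+1$ from
$\mu$ to $\lambda$ lies in $[\mu,\lambda]$. Then
\[
 \Ext^i_{\Sigma(n,k)}(k_\mu,k_\lambda)\cong H^i(K(\lambda,\mu))
 \qquad\mbox{for }i\leq d.
\]
If $p=0$ or $p>n$ the hypotheses hold for every $d$.
\end{proposition}
\begin{proof}
The last assertion is clear, since then every partition of $n$ is isolated and
$\nu^\circ=\nu$.

Choose a complete set of orthogonal primitive idempotents $f_M$ of $A$, one for
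each simple module $M$. Let $E$ be their span and let $\mathcal J$ be the
radical of $A$. Let $f$ be the sum of the $f_M$ with $M=k_\nu$,
$\nu\in[\mu,\lambda]$, and put $B=fAf$. The bar resolution relative to $E$ shows
that $\Ext^*_A(k_\mu,k_\lambda)$ is the cohomology of the dual of a complex
whose $r$th term is
\begin{equation}\label{bar}
 \bigoplus f_{M_r}\mathcal Jf_{M_{r-1}}\otimes\cdots\otimes
 f_{M_1}\mathcal Jf_{M_0},\qquad M_0=k_\mu,\ M_r=k_\lambda.
\end{equation}
Lemma \ref{projectives} over $\Q$ shows that $\Q_\rho$ is a composition factor
of the projective cover of $\Q_\nu$ only if $\nu\leq\rho$. So, by Theorem
\ref{apw}, every composition factor of the projective cover of $k_\nu$ is
isomorphic to $k_\rho$ for some $\rho\geq\nu^\circ$. A non-zero summand of
(\ref{bar}) thus gives a chain with $M_j\cong k_{\nu_j}$; its last member is
$\lambda$ because $\lambda$ is isolated. It follows that the bar complexes of
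$A$ and $B$ agree in degrees at most $d+1$, and we may compute over $B$.

Consider the complex of $A$-modules
\[
 \mathcal C=(\Lambda\g\otimes T_n)_\mu
 =\bigoplus_\nu(\Lambda\g)_{\mu-\nu}\otimes T_\nu .
\]
By Lemma \ref{forest} only partitions $\nu\geq\mu$ occur. By Lemma
\ref{projectives}, $fT_\nu=0$ unless $\nu\leq\lambda$, and $fT_\nu$ is the
projective cover of $k_\nu$ over $B$ when $\nu\in[\mu,\lambda]$. For
$\kappa\in[\mu,\lambda]$ we have
$f_{k_\kappa}\mathcal C\cong e_\kappa\mathcal C\cong(\Lambda\g\otimes P_\kappa)_\mu$.
Lemma \ref{acyclic} now shows that $f\mathcal C$ is a projective resolution of
$k_\mu$ over $B$.

On applying $\Hom_B(-,k_\lambda)$ only the summands with $\nu=\lambda$ survive.
The terms of the differential in which $\g$ acts on $T_n$ change $\nu$, and so
disappear. What remains is $K(\lambda,\mu)$.
\end{proof}

\section{Universality of the extension groups}\label{universality}

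We can now state our main result. For a finite simple graph $G$, the
\emph{independence complex} $\Ind(G)$ is the simplicial complex whose faces are
the sets of pairwise non-adjacent vertices. We write $\tilde H$ for reduced
homology.

\begin{theorem}\label{main}
Let $X$ be a non-empty finite simplicial complex. There is an integer $s$ for
which the isomorphism
\begin{equation}\label{iso}
 \Ext^i_{\Sigma(n,k)}(k_\mu,k_\lambda)\cong\tilde H_{s-i}(X;k)
\end{equation}
can be realised in each of the following ways.
\begin{enumerate}
\item There are partitions $\mu\leq\lambda$ of some $n$ such that
\textup{(\ref{iso})} holds for all $i$ and for all fields whose characteristic
is zero or greater than $n$.
\item For every prime $p\geq5$ and every $d$, there are partitions
$\mu\leq\lambda$ of some $n\geq p$ such that \textup{(\ref{iso})} holds for all
$i\leq d$ and for all fields of characteristic $p$.
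\end{enumerate}
In part 1 we may take $n=O(x^{10})$, where $x$ is the total number of vertices
and maximal faces of $X$. If $X=\Ind(G)$, and $G$ has $g$ vertices and edges
altogether, we may take $n=O(g^5)$ and compute $\lambda,\mu,s$ from $G$ in
polynomial time.
\end{theorem}

The idea is that a splitting cannot occur twice in a monomial. We shall choose
the parts of $\lambda$ so that they compete for certain splittings, in a pattern
prescribed by a graph.

A \emph{thin system} consists of a finite set $I$ of \emph{points} and a finite
indexed family of subsets of $I$, called \emph{cells}. We require that the cells
cover $I$, that each has at least two points, and that
\begin{equation}\label{thin}
 |U|\,c(U)\leq4\qquad\mbox{for every non-empty }U\subseteq I,
\end{equation}
where $c(U)$ is the number of cells containing $U$. So a cell has at most four
points, a pair of points lies in at most two cells, and a triple in at most one.
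A pair that lies in two cells is a \emph{link}. The \emph{graph of the system},
$\Gamma$, has the links as vertices. Two links are adjacent if they have a
common point and lie in a common cell.

Give each point $a$ a positive integer weight $w(a)$, and extend $w$ additively
to multisets of points. We call $w$ \emph{admissible} if each non-empty subset
$U$ of a cell is the only multiset of points with weight $w(U)$. We then let
$\lambda$ be the partition with one part $w(F)$ for each cell $F$, and $\mu$ the
partition with one part $w(a)$ for each incidence $a\in F$. Clearly
$\mu\leq\lambda$. Put $t=\sum_F(|F|-1)$.

Let $U_1,\ldots,U_r$ be disjoint non-empty subsets of a cell, with union $U$,
and write
\[
 K[U_1,\ldots,U_r]=K\bigl((w(U)),\,(w(U_1),\ldots,w(U_r))\bigr).
\]
Distinct subsets of $U$ have distinct weights. So, by Lemma \ref{forest}, the
monomials of this complex correspond bijectively to the rooted trees with leaves
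$U_1,\ldots,U_r$ in which each internal vertex has some number $j\geq2$ of
children and carries one of the $(j-1)!$ appropriate splittings. The degree is
the number of internal vertices. The dual of a splitting with two letters is a
cocycle, because brackets in $\g$ involve at least three letters. The following
lemma is a small case of the Koszul duality between Lie algebras and commutative
algebras \cite{GK}.

\begin{lemma}\label{trees}
The cohomology of $K[U_1,\ldots,U_r]$ is one-dimensional. It lies in degree
$r-1$ and is spanned by the class of any binary tree.
\end{lemma}
\begin{proof}
We have $r\leq4$, and the cases $r\leq2$ are trivial. Let $r=3$, and let
$u_1,u_2,u_3$ be the letters at the leaves. Each of the three binary trees
consists of two splittings, whose bracket sends $y_{w(U)}$ to one of
\[
 [[u_1,u_2],u_3],\quad[[u_2,u_3],u_1],\quad[[u_3,u_1],u_2],
\]
up to sign. These elements span the relevant part of $R_{w(U)}$, and the Jacobi
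identity is the only relation between them. Dually, $H^1=0$, $H^2$ has dimension
one, and the three trees have the same non-zero class up to sign.

Let $r=4$. The complex has dimensions $6,20,15$ in degrees $1,2,3$. A Lie
monomial in four distinct letters has an innermost bracket, so the corresponding
splitting is a commutator. Hence $H^1=0$. If two binary trees become equal when
one inner edge of each is contracted, their classes agree up to sign. This
follows from the case $r=3$ on multiplying by the cocycle at the third internal
vertex. Any two binary trees are connected by such steps, so any one of them
spans $H^3$. Finally $\dim H^3-\dim H^2=6-20+15=1$, which forces $\dim H^3=1$
and $H^2=0$.
\end{proof}

\begin{proposition}\label{links}
For a thin system with an admissible weighting, and over any field,
\[
 H^i(K(\lambda,\mu))\cong\tilde H_{t-1-i}(\Ind(\Gamma);k).
\]
\end{proposition}
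\begin{proof}
For a cell $F$ let $K(F)$ be the complex $K[U_1,\ldots,U_r]$ in which the $U_j$
are the single points of $F$. For a pair $e=\{a,b\}$ in a cell there is one
splitting of $y_{w(e)}$ into $y_{w(a)}$ and $y_{w(b)}$. Let $\xi_e$ be its dual.

If $M$ is a set of pairs in $F$, let $K(F)_M$ be spanned by the monomials
divisible by $\xi_e$ for all $e\in M$. This is a subcomplex, since the $\xi_e$
are cocycles. It is zero unless the pairs in $M$ are disjoint. If they are
disjoint, multiplication by $\prod_{e\in M}\xi_e$ identifies it, up to a shift,
with the complex whose leaves are these pairs and the remaining points of $F$.
By Lemma \ref{trees} the inclusion $K(F)_M\subseteq K(F)$ is then a
quasi-isomorphism, because one binary tree spans the cohomology of both.

Multiplication in $\Lambda\g^*$ gives a map of complexes
\[
 Q=\bigotimes_FK(F)\longrightarrow K(\lambda,\mu).
\]
The complex $Q$ has a basis of families of trees, one for each cell. Arrange any
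monomial of $K(\lambda,\mu)$ as a forest by Lemma \ref{forest}. By
admissibility, the leaves of the tree with root $w(F)$ are the points of $F$. So
the map is onto.

Suppose that the same source occurs in the trees of two cells. By admissibility
and (\ref{thin}) it is $w(e)$ for a link $e$, and both trees contain $\xi_e$. We
then say that $e$ is \emph{doubled}. A family with a doubled link has product
zero. In any other family the sources are distinct. Its product is therefore a
monomial up to sign, and the family can be recovered from this monomial by
working down from the roots.

For a set $M$ of links put $Q_M=\bigotimes_FK(F)_{M(F)}$, where $M(F)$ is the
set of members of $M$ contained in $F$. This subcomplex is spanned by the
families in which every link of $M$ is doubled. The inclusions, taken with the
usual simplicial signs, give a sequence of complexes
\[
 \cdots\to\bigoplus_{|M|=2}Q_M\to\bigoplus_{|M|=1}Q_M\to Q\to
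 K(\lambda,\mu)\to0 .
\]
It is exact. Indeed, a family with a non-empty set of doubled links contributes
the augmented chain complex of the simplex on that set, and the other families
map bijectively, up to sign, to the monomials of $K(\lambda,\mu)$.

Now $Q_M=0$ unless $M$ is independent in $\Gamma$. If $M$ is independent then
$Q_M\subseteq Q$ is a quasi-isomorphism, and the cohomology of $Q$ is $k$ in
degree $t$. So the spectral sequence of this resolution has one non-zero row,
which is the augmented chain complex of $\Ind(\Gamma)$. A face $M$ has dimension
$|M|-1$ and contributes to total degree $t-|M|$, and the result follows.
\end{proof}

For example, take cells $\{a,b,c\}$, $\{a,b\}$, $\{a,c\}$, and give $a,b,c$ the
weights $7,8,11$. Then $\lambda=(26,18,15)$, $\mu=(11^2,8^2,7^3)$ and $t=4$,
while $\Gamma$ is a single edge. So $\Ext^*(\Q_\mu,\Q_\lambda)$ is
one-dimensional and lies in degree $3$.

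We next show that the graphs of thin systems are general enough. The following
lemma, and its use to lower vertex degrees, are due to Barmak \cite{Bar}. The
case of a subdivided edge is due to Csorba \cite{Cso}.

\begin{lemma}\label{suspension}
Let $v$ be a vertex of a graph $G$ whose neighbours $u_1,\ldots,u_r$ $(r\geq1)$
are pairwise non-adjacent. Let $Y$ be the complex of those independent sets in
$G-\{v,u_1,\ldots,u_r\}$ which, for some $j$, contain no neighbour of $u_j$.
Then $\Ind(G)$ is homotopy equivalent to the suspension of $Y$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of the closed stars of the $u_j$ in $\Ind(G)$. Every
intersection of some of these stars is a cone, so $Z$ is contractible. The
complex $\Ind(G)$ is the union of $Z$ and the closed star of $v$, and these two
contractible subcomplexes meet in $Y$.
\end{proof}

\begin{lemma}\label{systems}
From a graph $G$ with $g\geq1$ vertices and edges altogether we can construct,
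in polynomial time, a thin system with $O(g)$ points and cells and an integer
$l\geq0$ such that $\Ind(\Gamma)$ is homotopy equivalent to the $l$-fold
suspension of $\Ind(G)$.
\end{lemma}
\begin{proof}
Let $a$ be a vertex and $V$ a non-empty set of its neighbours. Delete the edges
from $a$ to $V$, add a new path $u_1,v,u_2$, and join $u_1$ to $a$ and $u_2$ to
every member of $V$. By Lemma \ref{suspension} this suspends the independence
complex once. When $|V|=2$ it lowers the degree of $a$ by one, leaves the other
degrees unchanged, and creates three vertices of degree at most $3$. After at
most $2g$ such steps we may assume that all degrees in $G$ are at most $4$.

Take two points $a_v,b_v$ for each vertex $v$, and a point $q_h$ for each
half-edge $h$. Let $\bar h$ be the other half of the same edge. To the
half-edges $h$ at $v$ assign distinct pairs
$(c_h,j_h)\in\{a_v,b_v\}\times\{1,2\}$. The cells are
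\[
 F_{v,j}=\{a_v,b_v\}\cup\{q_h\mid h\mbox{ is at }v,\ j_h=j\}\quad(j=1,2),
 \qquad F_h=\{c_h,q_h,q_{\bar h}\}.
\]
Each cell has at most four points, each point lies in at most four cells, and
two cells meet in at most two points. The intersections of size two are
$\{a_v,b_v\}$, $\{c_h,q_h\}$ and $\{q_h,q_{\bar h}\}$, each of which lies in
exactly two cells. So the system is thin, and these are its links.

In $F_{v,j}$ the link $\{a_v,b_v\}$ meets each link $\{c_h,q_h\}$, and two links
of the latter kind are disjoint. In $F_h$ the two links meet. Hence $\Gamma$ is
obtained from $G$ by replacing every edge by a path with three inner vertices.
This is the operation above with $|V|=1$, applied once for each edge.
\end{proof}

When $p\leq n$ a chain need not be increasing, since a part divisible by $p$ may
be broken up and its pieces combined with others. Our last lemma prevents this
for chains of bounded length.

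\begin{lemma}\label{generic}
Given a thin system, a prime $p\geq5$ and an integer $r\geq1$, there is an
admissible weighting with $n\geq p$ for which every member of $[\mu,\lambda]$ is
isolated and every chain of length at most $r$ from $\mu$ to $\lambda$ lies in
$[\mu,\lambda]$.
\end{lemma}
\begin{proof}
Choose $p$-adic integers $\omega_a\equiv1\pmod p$, for $a\in I$, that are
linearly independent over $\Q$, and put $\omega(u)=\sum u_a\omega_a$ for
$u\in\Q^I$. A \emph{state} is a finite multiset of non-zero vectors
$u\in\Z[1/p]^I$ with non-negative coordinates and $\omega(u)\in\Z_p$. A
\emph{move} has two stages. First each $u$ is divided into $p^b$ copies of
$u/p^b$, where $b$ is the valuation of $\omega(u)$. Then the resulting vectors
are collected into groups, and each group is replaced by its sum. The initial
state has one unit vector for each incidence $a\in F$. Only finitely many states
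can be reached from it in at most $r$ moves. Let $\mathcal U$ be the finite set
consisting of their vectors and of all non-zero, non-negative integer vectors
with coordinate sum at most $4$.Choose positive integers $w(a)\equiv1\pmod p$, all in one interval $[z,5z/4)$
with $z\geq p$, that are so close to the $\omega_a$ in the $p$-adic metric that
$w$ is injective on $\mathcal U$ and $w(u)$ has the same valuation as
$\omega(u)$ for $u\in\mathcal U$. A multiset of five or more points outweighs
every cell, so $w$ is admissible. It follows that each member of $[\mu,\lambda]$
arises by partitioning the cells. Its parts have the form
$w(U)\equiv|U|\pmod p$ and occur at most $c(U)$ times, so it is isolated by
(\ref{thin}).

The weights of the vectors in any of our states form a partition $\nu$ of $n$,
and the first stage of a move changes $\nu$ to $\nu^\circ$. So a chain of length
at most $r$ lifts to a sequence of states joined by moves. As $w$ is injective
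on $\mathcal U$, the last state consists of the indicator vectors $1_F$ of the
cells.

Let $u$ be a vector in one of these states, with support $U$. Following the
pieces of $u$ through the remaining moves, we obtain numbers $\theta_F\geq0$
with sum $1$ such that $\theta_Fu\leq1_F$ in each coordinate. Thus $\theta_F=0$
unless $U\subseteq F$, and every coordinate of $u=\sum\theta_Fu$ is at most
$c(U)$. The coordinate sum of $u$ is therefore at most $|U|c(U)\leq4$. If $u$ is
an integer vector, this shows that $p\nmid w(u)$, and so $u$ is not divided in
the next move. By induction along the sequence no vector is ever divided. The
chain is therefore increasing and lies in $[\mu,\lambda]$.
\end{proof}

\begin{proof} of Theorem \ref{main}.

Suppose first that $X=\Ind(G)$. Take the thin system and the integer $l$ of
Lemma \ref{systems}, and put $s=t-1-l$. By Proposition \ref{links}, every
admissible weighting gives
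\[
 H^i(K(\lambda,\mu))\cong\tilde H_{s-i}(X;k).
\]
Part 2 now follows from Proposition \ref{ext} and Lemma \ref{generic} with
$r=\max(d+1,1)$.

For part 1 choose a prime $q$ with $|I|\leq q\leq2|I|$. By the theorem of Bose
and Chowla \cite{BC} there are integers $\beta_a\in[1,q^4]$, for $a\in I$, whose
sums of four terms, repetitions allowed, are all distinct. They are discrete
logarithms in the field of order $q^4$, and so can be found in time polynomial
in $q$. Put $w(a)=4q^4+\beta_a$. A multiset of $j\leq4$ points has weight in the
interval $(4jq^4,4(j+1)q^4]$, and a larger multiset has weight above $20q^4$. So
the weight of a subset of a cell determines its size, and then the subset
itself. Thus $w$ is admissible and $n=O(g^5)$. Proposition \ref{ext} gives
(\ref{iso}).

For a general complex $X$, form a graph $G$ from the vertices of $X$, a vertex
$u_j$ for each maximal face, and one further vertex $v$. Join $u_j$ to $v$ and
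to the vertices of $X$ outside the $j$th maximal face. By Lemma
\ref{suspension}, $\Ind(G)$ is homotopy equivalent to the suspension of $X$.
Since $g=O(x^2)$, the theorem for $X$ follows from the theorem for $\Ind(G)$ on
lowering $s$ by one.
\end{proof}

\section{Consequences for the representation theory}\label{consequences}

If $X$ is a wedge of spheres, Theorem \ref{main} shows that every finite
sequence of non-negative integers occurs as the dimensions of consecutive
extension groups between two simple modules. This holds in characteristic zero
and in each characteristic $p\geq5$. The bounds on $n$ give two further
consequences.

\subsection{Large primes}

For $p\leq n$ the modular algebra has fewer simple modules than the ordinary
one. For $p>n$ the two algebras have the same simple modules, Cartan matrix and
quiver. Their cohomology nevertheless differs for \emph{every} prime in a range
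that grows faster than any power of $n$.

\begin{corollary}\label{torsion}
There is a constant $c>0$ with the following property. If $p$ is a prime and
$n<p\leq\exp(cn^{1/10})$, then there are partitions $\lambda,\mu$ of $n$ such
that
\[
 \Ext^*_{\Sigma(n,\Q)}(\Q_\mu,\Q_\lambda)=0\qquad\mbox{but}\qquad
 \Ext^*_{\Sigma(n,\F_p)}\bigl((\F_p)_\mu,(\F_p)_\lambda\bigr)\neq0 .
\]
\end{corollary}
\begin{proof}
Let $p=\sum_{j=0}^r\delta_j2^j$ be the binary expansion of $p$. Let $X$ be the
two-dimensional complex of the group presentation
\[
 \langle\,\gamma_0,\ldots,\gamma_r\mid
 \gamma_{j+1}=\gamma_j^2\ \ (0\leq j<r),\quad
 \gamma_0^{\delta_0}\cdots\gamma_r^{\delta_r}=1\,\rangle .
\]
Its boundary matrix is square with determinant $\pm p$, so $H_1(X;\Z)=\Z/p\Z$
and $H_2(X;\Z)=0$. The relators have total length $O(\log p)$, so $X$ can be
triangulated with $O(\log p)$ simplices.

The proof of Theorem \ref{main} provides partitions $\mu\leq\lambda$ of an
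integer $n_0\leq c_0(\log p)^{10}$, where $c_0$ is an absolute constant, such
that $H^i(K(\lambda,\mu))\cong\tilde H_{s-i}(X;k)$ over every field. If
$c=c_0^{-1/10}$ then $n_0\leq n$. Adjoin $n-n_0$ parts equal to $1$ to both
partitions. This does not change $K(\lambda,\mu)$, and since $p>n$ Proposition
\ref{ext} applies over both $\Q$ and $\F_p$.
\end{proof}

\subsection{Counting rules}

As in \cite{IPP}, we understand a counting rule for a family of numbers to mean
membership of the class $\#\mathrm P$. That is, the numbers count objects of
polynomial size that can be recognised in polynomial time. The rules for the
Cartan matrix and the quiver of $\Sigma(n,\Q)$ are of this kind. Hardness of the
homology of independence complexes goes back to Adamaszek and Stacho \cite{AS};
we give the short argument for the form that we need.

\begin{corollary}\label{hard}
It is $\mathrm{coNP}$-hard to decide, given $i$ and partitions $\lambda,\mu$ of
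$n$ written in unary, whether
$\Ext^i_{\Sigma(n,\Q)}(\Q_\mu,\Q_\lambda)\neq0$. Hence the dimension of this
space has no counting rule unless $\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}
\begin{proof}
Take a Boolean formula in conjunctive normal form with $m$ variables. Form a
graph $G$ from the $2m$ literals, a vertex $u_j$ for each clause, and one
further vertex $v$. Join each literal to its negation, and join $u_j$ to $v$ and
to the literals of the $j$th clause.

The independent sets of literals form a sphere of dimension $m-1$ whose maximal
faces are the truth assignments. The complex $Y$ of Lemma \ref{suspension} is a
subcomplex of this sphere, and it contains an assignment exactly when that
assignment falsifies some clause. So $\tilde H_{m-1}(Y;\Q)$, which is
$\tilde H_m(\Ind(G);\Q)$, is non-zero if and only if the formula is
unsatisfiable. Theorem \ref{main} converts this in polynomial time into the
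non-vanishing of $\Ext^{s-m}$. If there were a counting rule, non-vanishing
would be in $\mathrm{NP}$, and so would unsatisfiability.
\end{proof}

\subsection{Remaining cases}

Part 2 of Theorem \ref{main} omits the primes $2$ and $3$, for which the
partitions that we use are not all isolated. It also controls only finitely many
degrees at a time, because chains of unbounded length may leave
$[\mu,\lambda]$. Finally, our construction uses splittings into two letters in
type $A$, and we have not found its counterpart in types $B$ and $D$. We leave
these cases open.

\end{document}
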